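\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\hypp{{\mathbb H}^2}
\newcommand\RP{{\mathbb{RP}}^3}
\newcommand\PGL{{\rm PGL}}
\newcommand\SO{{\rm SO}}
\newcommand\calN{{\mathcal N}}
\newcommand\calK{{\mathcal K}}
\newcommand\calL{{\mathcal L}}
\newcommand\eps{\epsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\gt{\langle\tau\rangle}
\newcommand\wA{{\mathsf A}}
\newcommand\wB{{\mathsf B}}
\newcommand\wC{{\mathsf C}}
\newcommand\wD{{\mathsf D}}
\newcommand\wE{{\mathsf E}}
\newcommand\wP{{\mathsf P}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\convh}{convh}

\begin{document}

\title[Wandering domains for convex projective $3$-manifolds]
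{Wandering domains for convex projective $3$-manifolds and the failure of Ahlfors finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using an interval exchange map, we show that the Ahlfors finiteness theorem is false for properly convex projective $3$-manifolds. We construct finitely generated discrete subgroups of $\PGL(4,\bR)$ such that, in the boundary of every invariant properly convex domain, the complement of the limit set has a wandering component. For the largest invariant domain, the convex core has a simply connected, totally geodesic boundary component of infinite area. The group can be a closed surface group, or a Zariski dense free group. We first put a cone point on a leaf of a foliation of Keane and obtain an ideal quadrilateral in the hyperbolic plane with disjoint translates and summable weights. The weights define a group of similarities of Minkowski space. We then show that its limit set contains an octagon which bounds a wandering disk. Adding a projective reflection makes the group Zariski dense.
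\end{abstract}

\maketitle

\tableofcontents

Recently, Bobb and Farre \cite{BF1}, \cite{BF2} began a study of surface groups acting on convex subsets of $\RP$, and of their degenerations, with the theory of Kleinian groups as a guide. Several parts of that theory are known to extend to convex projective geometry. Among them are the Margulis lemma \cite{CLT}, geometrical finiteness \cite{CM} and convex cocompactness \cite{DGK}.

For Kleinian groups which are only assumed to be finitely generated, the basic result is the finiteness theorem of Ahlfors \cite{Ahl}. If such a group is nonelementary, then the quotient of the complement of its limit set in the sphere has finite hyperbolic area. In particular, no component of this complement is wandering. In Thurston's three-dimensional form of the theorem \cite{Th}, the boundary of the convex core has finite area. The problem we consider is whether these statements remain true when the round ball is replaced by a properly convex domain in $\RP$. We know of no earlier proof or counterexample, and we show that both statements are false.

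Note that the theorem fails in hyperbolic $4$-space, by Kapovich and Potyagailo \cite{KP}; see \cite[Section 10]{Kap} for the search for generalizations. In our setting the quotients are still $3$-manifolds. Kulkarni and Shalen \cite{KS} showed that much of the Ahlfors theorem follows from $3$-manifold topology. Topology alone does not exclude simply connected components, and this is where the theorem breaks down.

In this paper, a {\em properly convex domain} is a nonempty open subset $\Omega$ of $\RP$ which is bounded and convex in some affine chart. Let $\Gamma\subset\PGL(4,\bR)$ be a discrete group preserving $\Omega$.
\begin{itemize}
\item The {\em limit set} $\Lambda\subset\partial\Omega$ is the closure of the set of accumulation points of all orbits $\Gamma y$, $y\in\Omega$. It is the closure of the full orbital limit set of \cite{DGK}.
\item We put $C=\Omega\cap\convh(\Lambda)$, where the convex hull is taken in $\overline\Omega$. The {\em convex core} is $C/\Gamma$.
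\item A set $A$ is {\em wandering} if $\gamma A\cap A=\emptyset$ for every $\gamma\in\Gamma-\{1\}$.
\end{itemize}
A group may preserve many domains, and we want a failure which is not due to a poor choice among them.

\begin{thmA}
There is a discrete subgroup $\Gamma$ of $\PGL(4,\bR)$, isomorphic to the fundamental group of a closed orientable hyperbolic surface, which preserves a properly convex domain and has the following properties.
\begin{itemize}
\item[(1)] For every $\Gamma$-invariant properly convex domain $\Omega$, the set $\partial\Omega-\Lambda$ has a wandering component, which is an open disk.
\item[(2)] There is a largest $\Gamma$-invariant properly convex domain $\Omega$. For this domain, $\Omega-C$ has a wandering component, which is the interior of a pyramid. The base of the pyramid is a planar open quadrilateral, properly imbedded in $\Omega$. It maps homeomorphically onto a boundary component of the convex core, and this component has infinite Hilbert area.
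\end{itemize}
There is also a free group of finite rank with these properties.
\end{thmA}

\begin{thmB}
There is a Zariski dense discrete subgroup of $\PGL(4,\bR)$ which preserves a properly convex domain and has properties {\rm (1)} and {\rm (2)}. It can be chosen to be a free group of finite rank, or a free product of two closed surface groups.
\end{thmB}

The domains of these groups are neither strictly convex nor of class $C^1$, and we make no claim about domains with either property. Nor do we decide whether convex projective $3$-manifolds with finitely generated fundamental groups are topologically tame.

The closest earlier work is that of Bobb and Farre. In \cite{BF1} they describe the convex cocompact surface groups fixing a point of $\RP$ by bending along affine measured laminations. They discuss atomic bending measures, whose first examples they attribute to Ungemach, and they relate these measures to affine interval exchange maps. In \cite{BF2} they study limit sets on the boundary of the Anosov locus of such groups. The groups of Theorem A are dual to groups obtained by bending of this kind. Equivalently, they come from Mess's construction of flat spacetimes \cite{Mess}, with the transverse measure twisted by a character as in Hatcher and Oertel \cite{HO}. The dynamical mechanism is that of wandering intervals for affine interval exchange maps. These were discovered by Levitt \cite{Le} and studied further by Camelier and Gutierrez \cite{CG} and by Marmi, Moussa and Yoccoz \cite{MMY}. We add two things. A cone point turns a wandering leaf into a wandering polygon, and a large twist forces the frontier of the resulting wandering disk into the limit set.

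The paper is divided into three parts. In Part 1 we construct a Fuchsian group, a character, and an ideal quadrilateral whose translates are disjoint and accumulate on each of its sides. The result is Theorem C.

In Part 2 we use these data to define an action by similarities on Minkowski space. The quadrilateral corresponds to a vertex of an invariant convex set. We find a wandering neighborhood of this vertex, and an octagon around it which lies in the limit set of every invariant domain.

In Part 3 we deduce Theorems A and B.

\part{A wandering ideal quadrilateral}

\section{Introduction to Part 1}

In this part we build the two-dimensional data of the examples. An ideal quadrilateral is regarded as a closed subset of $\hypp$, so it contains its sides but not its vertices. We write $A^o$ for the interior of a set $A$. Given a base point $o\in\hypp$ and an isometry $g$, we put
\[\|g\|=\cosh d(o,go).\]

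\begin{thmC}
There exist a finitely generated nonelementary Fuchsian group $G$, an element $\tau\in G$ of order two with fixed point $o$, a $\tau$-invariant ideal quadrilateral $Q$, a homomorphism $\chi:G\to\bR_{>0}$, a compact set $Y_0\subset\hypp$ and a number $b>1$ with the following properties.
\begin{itemize}
\item[(i)] The quadrilaterals $gQ$, $g\in G/\gt$, are pairwise disjoint.
\item[(ii)] For each compact $Y\subset\hypp$, the sum of $\chi(g)$ over all $g\in G$ with $gQ\cap Y\neq\emptyset$ is finite.
\item[(iii)] Let $\ell$ be a side of $Q$ and $\xi$ an endpoint of $\ell$. There are $\gamma_n\in G$ and $z_n\in\gamma_nQ^o$ such that $z_n$ converges to a point of $\ell$, and
\[\gamma_no\to\xi,\qquad \chi(\gamma_n)\|\gamma_n\|\to0.\]
\item[(iv)] For this sequence $\gamma_n$ and each $\theta>0$, there are $h_n\in G$ such that $h_no\to\xi$ and, for all large $n$,
\[\theta\le\chi(h_n)\|h_n\|\le b\theta,\qquad h_n^{-1}\gamma_nQ\cap Y_0\neq\emptyset.\]
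\end{itemize}
The group $G$ can be chosen to be cocompact, or to be virtually free.
\end{thmC}

In Section \ref{sec:pre} we fix the notation for Minkowski space. In Section \ref{sec:iet} we find an orbit of an interval exchange map along which a Birkhoff sum tends to $-\infty$ linearly in both time directions. In Section \ref{sec:cross} we suspend the map, put a cone point on this orbit, and prove Theorem C.

\section{Preliminary}\label{sec:pre}

Let $V$ be $\bR^3$ with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(2,1)$. The hyperbolic plane $\hypp$ is one sheet of $\{x:\ip xx=-1\}$, and a Fuchsian group is a discrete subgroup of $\SO_0(2,1)$. Given $o\in\hypp$, the {\em height} of $y\in V$ is
\[\hgt(y)=-\ip yo.\]
We represent each point at infinity of $\hypp$ by the null vector of height $1$. These vectors form the boundary circle of the Klein model in the plane $\{\hgt=1\}$. We fix a Euclidean norm $|\cdot|$ on $V$ invariant under the rotations about $o$. The operator norm of $g\in\SO_0(2,1)$ is at most a constant times $\|g\|$.

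\begin{lem}\label{lem:rankone}
Suppose that $g_n\in\SO_0(2,1)$ and that $g_no$ tends to a point at infinity $\xi$. After passing to a subsequence, there is a null vector $\eta$ of height $1$ such that
\[g_nv/\|g_n\|\to-\ip v\eta\,\xi,\]
uniformly for $v$ in bounded subsets of $V$.
\end{lem}
\begin{proof}
For translations along a fixed geodesic through $o$, this follows by diagonalizing; here $\xi$ and $\eta$ are the two endpoints. In general $g_n$ is such a translation multiplied on both sides by rotations about $o$, and we may assume that the rotations converge.
\end{proof}

\section{An interval exchange map}\label{sec:iet}

The maps and the induction in this section are those of Keane \cite{Ke}. The first assertion of Proposition \ref{prop:orbit} is a form of the wandering interval phenomenon of \cite{Le}. We give a full proof because we also need the orbit to avoid the discontinuities and to return from both sides.

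\subsection{Keane's induction}

Let $l=(l_1,l_2,l_3,l_4)$ be a vector with positive entries. Divide $I=[0,l_1+l_2+l_3+l_4]$, from left to right, into open intervals $I_1,\dots,I_4$ of lengths $l_1,\dots,l_4$. Let $T_l$ translate these intervals so that their images fill $I$ in the order $4,2,1,3$. Thus $T_l$ translates $I_1$, $I_2$, $I_3$ by $l_2+l_4$, $l_4-l_1$, $l_4$ respectively, and $T_l(I_4)=(0,l_4)$. We leave $T_l$ undefined at the endpoints. For integers $m,n\ge2$, put
\[M_{m,n}=\begin{pmatrix}0&0&1&1\\ m-1&m&0&0\\ n&n&n-1&n\\ 1&1&1&1\end{pmatrix}.\]

\begin{lem}[Keane]\label{lem:keane}
Let $l=M_{m,n}l'$, where $l'$ has positive entries. After the orientation of $I_4$ is reversed, the first return map of $T_l$ to $I_4$ is $T_{l'}$. Until they return, its four intervals $I'_1,\dots,I'_4$ have the itineraries
\[4\,2^{m-1}3^n,\qquad 4\,2^m3^n,\qquad 4\,1\,3^{n-1},\qquad 4\,1\,3^n\]
respectively. Moreover, $T_l(I'_2)$ is a subinterval of $I_2$ with the same left endpoint and at most half the length, and $T_l$ moves $I_2$ to the right.
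\end{lem}
\begin{proof}
Divide $I_4$, from left to right, into $I'_4,I'_3,I'_2,I'_1$. Put $d=l_4-l_1=l'_1+l'_2$. The images of $I'_4,I'_3$ fill $I_1$, and those of $I'_2,I'_1$ fill $(l_1,l_1+d)$. On $I_2$ the map is the translation by $d$, and $l_2=(m-1)d+l'_2$. This gives the last assertion. It also shows that $I'_2$ visits $I_2$ exactly $m$ times in a row, and $I'_1$ exactly $m-1$ times.

When the four intervals first reach $I_3$, they fill its initial segment of length $l_4$ in the order $1,2,4,3$. On $I_3$ the map is the translation by $l_4$, and $l_3=nl_4-l'_3$. So $I'_3$ visits $I_3$ exactly $n-1$ times, and the others $n$ times. They come back to $I_4$ in the order $3,1,2,4$. Read from right to left, they started in the order $1,2,3,4$ and come back in the order $4,2,1,3$.
\end{proof}

Let $m_k,n_k\ge2$ be given for $k\ge0$. The matrices $M_{m_k,n_k}$ act continuously on the compact simplex of rays in the closed positive orthant. Hence there are nonzero nonnegative vectors $l^{(k)}$ with
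\[l^{(k)}=M_{m_k,n_k}l^{(k+1)}\quad\hbox{for all }k.\]
A product of three of the matrices has positive entries, so every $l^{(k)}$ has positive entries.

Put $T=T_{l^{(0)}}$. Lemma \ref{lem:keane} gives a sequence of first return maps $T_k$, with $T_0=T$. We denote the intervals of $T_k$ by $I^{(k)}_1,\dots,I^{(k)}_4$. The orientation used for $T_k$ agrees with that of $I$ exactly when $k$ is even. Let $\wA_k,\wB_k,\wC_k,\wD_k$ be the itineraries under $T$ of these four intervals until they return. For $k=0$ they are the letters $1,2,3,4$, and
\begin{align*}
\wA_{k+1}&=\wD_k\wB_k^{m_k-1}\wC_k^{n_k}, & \wB_{k+1}&=\wD_k\wB_k^{m_k}\wC_k^{n_k},\\
\wC_{k+1}&=\wD_k\wA_k\wC_k^{n_k-1}, & \wD_{k+1}&=\wD_k\wA_k\wC_k^{n_k}.
\end{align*}
We split $\wB_k$ as $\wP_k\wE_k$, where $\wP_0$ is empty, $\wE_0=2$, and
\[\wP_{k+1}=\wD_k\wP_k,\qquad \wE_{k+1}=\wE_k(\wP_k\wE_k)^{m_k-1}\wC_k^{n_k}.\]

\subsection{Choosing the parameters}

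Give the letters the weights
\[\omega(2)=-1,\qquad\omega(1)=\omega(3)=\omega(4)=1.\]
For a word $w$, let $|w|$ be its length and $\omega(w)$ its total weight. Put $\eps_k=2^{-k-4}$ and $c_k=\frac12+2^{-k-1}$, so that $c_{k+1}=c_k-4\eps_k$.

\begin{lem}\label{lem:words}
We can choose $m_k,n_k$ so that the following hold for all $k$.
\begin{itemize}
\item[(a)] Each suffix $w$ of $\wC_k$ or $\wD_k$ satisfies $\omega(w)\ge c_k|w|$.
\item[(b)] Each prefix $w$ of $\wE_k$ satisfies $\omega(w)\le-c_k|w|$.
\item[(c)] $|\wP_k|\le\eps_k|\wE_k|$.
\end{itemize}
\end{lem}
\begin{proof}
These hold for $k=0$. Suppose that they hold for $k$.

Choose $n_k$ so that $|\wD_k\wA_k|\le\eps_k|\wC_k^{n_k-1}|$. Apart from at most $\eps_k|w|$ letters, a suffix $w$ of $\wC_{k+1}$ or $\wD_{k+1}$ consists of suffixes of $\wC_k$. Hence $\omega(w)\ge(c_k-2\eps_k)|w|$, which gives (a) for $k+1$.

Next choose $m_k$ so large that $|\wC_k^{n_k}|\le\eps_k|\wB_k^{m_k-1}|$ and (c) holds for $k+1$. This is possible because $\wP_{k+1}$ does not depend on $m_k$. Let $w$ be a prefix of $\wE_{k+1}$. Each displayed copy of $\wP_k$ in $\wE_{k+1}$ follows a copy of $\wE_k$. So at most $\eps_k|w|$ letters of $w$ lie in these copies of $\wP_k$. At most $\eps_k|w|$ letters lie in the final block $\wC_k^{n_k}$. The rest of $w$ consists of prefixes of $\wE_k$. Hence $\omega(w)\le-(c_k-4\eps_k)|w|$, which is (b) for $k+1$.
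\end{proof}

We fix these parameters from now on.

\subsection{The orbit}

\begin{prop}\label{prop:orbit}
There is a point $x$ such that, for every $j\in\bZ$, the point $x_j=T^jx$ is defined and lies in one of the open intervals, say $I_{a_j}$, and the following hold.
\begin{itemize}
\item[(a)] The sums defined by $\sigma_0=0$ and $\sigma_{j+1}-\sigma_j=\omega(a_j)$ satisfy $\sigma_j\le-|j|/2$ for all $j\in\bZ$.
\item[(b)] The points $x_j$ are distinct.
\item[(c)] Both $\{x_j:j>0\}$ and $\{x_j:j<0\}$ accumulate at $x$ from the left and from the right.
\end{itemize}
\end{prop}
\begin{proof}
The map $T^{|\wP_k|}$ is a translation on $I^{(k)}_2$. Let $J_k$ be the image of this interval. Since $T_k=T^{|\wD_k|}$ on $I^{(k)}_4$, we have
\[J_{k+1}=T^{|\wP_k|}\bigl(T_k(I^{(k+1)}_2)\bigr).\]
By Lemma \ref{lem:keane}, $J_{k+1}$ is a subinterval of $J_k$ of at most half the length. They share the left endpoint if $k$ is even and the right endpoint if $k$ is odd. Hence $\overline{J_{k+2}}\subset J_k$, and the open intervals $J_k$ have exactly one common point $x$.

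The itinerary of $x$ at the times $-|\wP_k|\le j<|\wE_k|$ is $\wP_k\wE_k$. Both lengths tend to infinity, so the whole orbit is defined.

(a) For $j>0$, the word $a_0\cdots a_{j-1}$ is a prefix of some $\wE_k$ and has weight $\sigma_j$. For $j<0$, the word $a_j\cdots a_{-1}$ is a suffix of some $\wP_k=\wD_{k-1}\cdots\wD_0$ and has weight $-\sigma_j$. Now use Lemma \ref{lem:words} and $c_k>1/2$.

(b) If the orbit had period $p$, then $\sigma_{-p}=-\sigma_p$, contrary to (a).

(c) The point $x_{-|\wP_k|}$ lies in $T_k(I^{(k+1)}_2)\subset I^{(k)}_2$. Since $m_k\ge2$, its image under $T_k=T^{|\wB_k|}$ is again in $I^{(k)}_2$, and lies further to the right for the orientation of $T_k$. So $x_{|\wB_k|}$ lies in $J_k$, to the right of $x$ for even $k$ and to the left for odd $k$. This settles the forward orbit.

The point $x_{-|\wP_{k+3}|}$ lies in $I^{(k+3)}_2\subset I^{(k+2)}_4$. By Lemma \ref{lem:keane}, its orbit is in $I^{(k+1)}_1$ after $|\wD_{k+1}|$ steps, and in $I^{(k)}_2$ after $|\wD_k|$ more steps. After another $|\wP_k|$ steps it is in $J_k$. That is, $x_{-|\wD_{k+2}|}\in J_k$. Hence the backward orbit accumulates at $x$. Each $T^j$ is a translation near $x$, so the backward orbit accumulates at every $x_j$. Taking $j=|\wB_k|$ completes the proof.
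\end{proof}

\section{Crosses}\label{sec:cross}

\subsection{The orbifold}

Take the rectangle $B=I\times[-1,1]$. For each letter $a$, attach a band $\overline{I_a}\times[0,1]$ by gluing $(z,0)$ to $(z,1)\in B$ and $(z,1)$ to $(Tz,-1)\in B$. Here the translation $T|I_a$ is extended to $\overline{I_a}$. We obtain a compact oriented surface $\Sigma$ with boundary, filled by vertical segments which we orient upward. By Proposition \ref{prop:orbit}, the vertical segments along the orbit of $x$ form an injectively immersed line $L$ in the interior of $\Sigma$.

We make the point $(x,0)\in B$ of $L$ a cone point of order two. The orbifold fundamental group of $\Sigma$ is
\[G_0=\langle g_1,g_2,g_3,g_4\rangle*\gt,\]
where the first factor is free, $g_a$ runs upward through the band $a$, and $\tau^2=1$.

Let $O$ be either the double of $\Sigma$ along its boundary, or $\Sigma$ with open collars attached. Give $O$ a complete hyperbolic structure without cusps, and write $O=\hypp/G$. In the first case $G$ is cocompact and retracts onto its subgroup $G_0$. In the second case $G=G_0$ is virtually free. Let $o\in\hypp$ be the fixed point of $\tau$.

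The inverse image of $B$ in $\hypp$ is a locally finite union of disjoint disks $gD$, $g\in G/\gt$. Here $D\to B$ is a double cover branched at $o$. The disks $gD$ with $g\in G_0$ and the lifted bands joining them are arranged as the vertices and edges of a tree. The group $G_0$ is finitely generated and has no parabolics, so it is convex cocompact. Therefore $gD\mapsto go$ is a quasi-isometric imbedding of this tree into $\hypp$. It extends continuously to an injection from the ends of the tree to the circle at infinity.

\subsection{Definition of the crosses}

The two halves of $L$ lift to four rays starting at $o$. Two of them go upward and two go downward, and these alternate around $o$. We call their union $X$, and each translate $gX$, a {\em cross}. Since $L$ is injectively immersed, the inverse image of $L$ is the disjoint union of the crosses $gX$, $g\in G/\gt$.

A ray of $X$ passes all its bands upward or all downward, so it does not backtrack in the tree. Also, the four rays start with different bands. Hence they are properly imbedded, stay at bounded distance from geodesic rays, and end at four distinct points $\xi_1,\dots,\xi_4$, which we number cyclically.

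Let $Q$ be the ideal quadrilateral with these vertices. It is $\tau$-invariant, and its diagonals meet at $o$. The Hausdorff distance between $X$ and $Q$ is finite; call it $\delta$. Let $Y_0$ be the closed $\delta$-neighborhood of $D$.

If $g\notin\gt$, then $gX$ lies in one of the four components of $\hypp-X$. So its endpoints lie in a closed arc between two consecutive vertices of $Q$. Thus
\begin{equation}\label{eqn:beyond}
gQ\hbox{ lies in the closed half-plane beyond some side of }Q.
\end{equation}

\subsection{The character}

Put $\kappa=\max_ad(o,g_ao)$ and $s=4\kappa$. Define $\chi$ on $G_0$ by
\[\chi(\tau)=1,\qquad\chi(g_a)=e^{-s\omega(a)},\]
and extend it to $G$ by the retraction. We may regard $\chi$ as a function of the disks $gD$. It is multiplied by $e^{-s\omega(a)}$ when we go upward through a lift of the band $a$. Hence, if $gD$ is the $i$-th disk after $D$ along a ray of $X$, then
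\begin{equation}\label{eqn:large}
\chi(g)=e^{-s\sigma_{\pm i}}\ge e^{si/2}.
\end{equation}

For $j\neq0$, the segment $\{x_j\}\times[-1,1]$ lifts to two arcs in $D$. We call them the {\em strands over $x_j$}. Every cross other than $X$ which meets $D$ contains a strand. Suppose that $\gamma X$ contains a strand over $x_j$. Then $D$ is the $|j|$-th disk after $\gamma D$ along a ray of $\gamma X$, which goes upward if $j>0$ and downward if $j<0$. Hence
\begin{equation}\label{eqn:small}
\chi(\gamma)=e^{s\sigma_j}\le e^{-2\kappa|j|},\qquad\|\gamma\|\le e^{\kappa|j|}.
\end{equation}

\subsection{The proof of Theorem C}

(ii) By \eqref{eqn:small}, the sum of $\chi(\gamma)$ over the crosses $\gamma X$ meeting $D$ is finite. By translation the same holds for every disk $hD$. If $gQ$ meets $Y$, then $gX$ meets a disk at bounded distance from $Y$. There are only finitely many such disks.

(iii) Let $\xi'$ be the other endpoint of $\ell$, and let $\alpha,\alpha'$ be the rays of $X$ ending at $\xi,\xi'$. The sector of $D$ between $\alpha$ and $\alpha'$ maps homeomorphically onto the part of $B$ on one side of $\{x\}\times[-1,1]$. By Proposition \ref{prop:orbit}, we can choose $x_{j_n}\to x$ on this side, with $j_n\to+\infty$ if $\alpha$ goes downward and $j_n\to-\infty$ if $\alpha$ goes upward. Let $\gamma_nX$ be the cross containing the strand over $x_{j_n}$ in this sector.

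Fix $N$. For large $n$, the maps $T^i$ with $0<|i|\le N+1$ are translations on the closed interval between $x$ and $x_{j_n}$. The images of this interval avoid $x$, since $x_i\neq x$. So the vertical strip swept out by the interval contains the cone point only once, on its boundary, and it lifts to $\hypp$. Therefore the strand, when continued along $\gamma_nX$, passes through the same first $N$ disks as $\alpha$ in one direction, and as $\alpha'$ in the other.

By the choice of the sign of $j_n$, in the first direction it arrives at $\gamma_no$ after $|j_n|$ bands. In the second direction it runs to a vertex $\xi'_n$ of $\gamma_nQ$. Since $N$ is arbitrary, $\gamma_no\to\xi$ and $\xi'_n\to\xi'$. The geodesic rays from $\gamma_no$ to $\xi'_n$ lie in $\gamma_nQ^o$ and converge to $\ell$. They contain the required points $z_n$. Finally, $\chi(\gamma_n)\|\gamma_n\|\le e^{-\kappa|j_n|}$ by \eqref{eqn:small}.

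(iv) Let $f_{n,0}D=D,\,f_{n,1}D,\dots,f_{n,|j_n|}D=\gamma_nD$ be the disks passed by $\gamma_nX$ on the way from the strand to $\gamma_no$. Put
\[\phi_n(i)=\chi(f_{n,i})\|f_{n,i}\|,\qquad b=e^{s+\kappa}.\]
Then $\phi_n(i)\le b\,\phi_n(i+1)$, and $\phi_n(|j_n|)\to0$. For each fixed $N$, we have $\phi_n(N)\ge e^{sN/2}$ for large $n$, by \eqref{eqn:large}. So for large $n$ there is a last index $i_n$ with $\phi_n(i_n)\ge\theta$, and it satisfies
\[i_n\to\infty,\qquad i_n<|j_n|,\qquad\phi_n(i_n)\le b\theta.\]
Put $h_n=f_{n,i_n}$. Then $h_no\to\xi$. The cross $h_n^{-1}\gamma_nX$ meets $D$, so $h_n^{-1}\gamma_nQ$ meets $Y_0$.

(i) By \eqref{eqn:beyond}, the quadrilaterals have disjoint interiors. If $gQ$ meets $Q$ and $g\notin\gt$, then they have a common side $\ell$. Take $\gamma_n$ and $z_n$ as in (iii) for this side. For large $n$, the point $z_n$ lies in $Q\cup gQ$, and so $\gamma_nQ$ is $Q$ or $gQ$. This is impossible because $\gamma_no\to\xi$. \qed

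\part{Similarities of Minkowski space and their invariant domains}

\section{Introduction to Part 2}

We fix $G,\tau,o,Q,\chi$ as in Theorem C. We regard $V$ as an affine chart of $\RP={\mathbb P}(V\oplus\bR)$ by $y\mapsto[y,1]$. The point at infinity in the direction of $v\in V$ is denoted by $[v]$. We write $\cone(\cdots)$ for the set of nonnegative linear combinations.

Let $\ell_i$ be the side of $Q$ joining $\xi_i$ to $\xi_{i+1}$, with indices modulo $4$. Let $u_i$ be the vector of height $1$ orthogonal to $\xi_i$ and $\xi_{i+1}$. Then
\[Q=\{z\in\hypp:\ip{u_i}z\le0\hbox{ for all }i\}.\]
We have $\ip{u_i}{u_i}>0$, and $\ip{u_i}{\xi_j}<0$ for $j\neq i,i+1$. The half-planes beyond the sides are disjoint, so $\ip{u_i}{u_j}<0$ for $i\neq j$.

In the Klein model, $Q$ is a rectangle inscribed in the circle. The tangent lines at its vertices bound a closed rhombus $R$ with vertices $u_1,\dots,u_4$. We will use the following sets.
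\begin{itemize}
\item The cone $\calN=\cone(u_1,\dots,u_4)=\{y:\ip y{\xi_i}\le0\hbox{ for all }i\}$. Its interior is a properly convex domain.
\item The pyramid $\Delta=\{y\in\calN:\hgt(y)\le1\}$, with apex $0$ and base $R$.
\item The open set $S=\{y\in V:\ip y{u_i}<\ip{u_i}{u_i}\hbox{ for all }i\}$.
\item The neighborhood $U=S\cap\calN$ of the apex in $\calN$. Its interior is $U^o=S\cap\calN^o$.
\item The octagon $Z$, which is the closure in $\RP$ of the eight rays $u_i+\bR_{\ge0}\,\xi_i$ and $u_i+\bR_{\ge0}\,\xi_{i+1}$. It is a simple closed curve whose vertices are the points $u_i$ and $[\xi_i]$.
\end{itemize}

The two results of this part are the following.

\begin{thm}\label{thm:action}
There is an affine action of $G$ on $V$ of the form
\[\rho(g)y=\chi(g)\,gy+y_g\]
which preserves a properly convex domain $\Omega_0$ with $U^o\subset\Omega_0\subset\calN^o$. The sets $\rho(g)U^o$, $g\in G/\gt$, are pairwise disjoint.
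\end{thm}

\begin{thm}\label{thm:octagon}
Let $G_1$ be a subgroup of finite index in $G$, and let $\Omega\subset\RP$ be any properly convex domain preserved by $\rho(G_1)$. Then
\[U^o-\Delta\subset\Omega\subset\calN^o,\]
and the limit set of $\rho(G_1)$ in $\partial\Omega$ contains $Z$.
\end{thm}

In Section \ref{sec:action} we describe $U$ and construct the action. In Section \ref{sec:limit} we use the sequences of Theorem C to locate the invariant domains and their limit sets.

\section{The action}\label{sec:action}

\subsection{The neighborhood of the apex}

\begin{lem}\label{lem:U}
The following hold.
\begin{itemize}
\item[(a)] $\Delta-\{u_1,\dots,u_4\}\subset U$.
\item[(b)] The closure of $S\cap\partial\calN$ in $\RP$ is $(S\cap\partial\calN)\cup Z$, and $S\cap Z=\emptyset$.
\item[(c)] $U-\Delta\subset R+\cone(\xi_1,\dots,\xi_4)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $y=\sum t_ju_j$ with $t_j\ge0$, then $\ip y{u_i}\le t_i\ip{u_i}{u_i}$.

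(b) The rhombus is the union of the inscribed rectangle and four triangles. So $\calN$ is the union of $\cone(\xi_1,\dots,\xi_4)$ and the four cones $\cone(u_i,\xi_i,\xi_{i+1})$. The first cone lies in $S$. If $y=au_i+v$ with $a\ge0$ and $v\in\cone(\xi_i,\xi_{i+1})$, then $\ip y{u_i}=a\ip{u_i}{u_i}$, and $\ip y{u_j}\le0$ for $j\neq i$. So $y\in S$ if and only if $a<1$. In particular, $S\cap\partial\calN$ is the union of the eight half-strips
\[\{au_i+c\xi:0\le a<1,\ c\ge0\},\qquad\xi\in\{\xi_i,\xi_{i+1}\}.\]
The closure of such a half-strip is the triangle with vertices $0$, $u_i$, $[\xi]$.

(c) By the above, each $y\in U$ is of the form $au_i+v$ with $0\le a<1$ and $v\in\cone(\xi_1,\dots,\xi_4)$. If $\hgt(y)>1$, then $au_i+tv$ has height $1$ for some $t\in(0,1)$, and so lies in $R$.
\end{proof}

\subsection{The support function}

The construction here is that of Mess \cite{Mess} for an atomic measure, twisted by $\chi$; compare \cite{BF1} for the dual picture.

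Let $\calL$ be the set of sides of all the quadrilaterals $gQ$. For $\ell=g\ell_i\in\calL$, put
\[v_\ell=\pm\chi(g)\,gu_i,\]
with the sign chosen so that $\ip{v_\ell}o<0$. This is well defined by Theorem C (i), since $\chi(\tau)=1$ and $\tau u_i=u_{i+2}$. Note that $v_{\ell_i}=u_i$. The unit normal vectors of the geodesics meeting a compact set $Y$ form a bounded subset of $V$. So Theorem C (ii) gives
\begin{equation}\label{eqn:sum}
\sum_{\ell\cap Y\neq\emptyset}|v_\ell|<\infty.
\end{equation}
For $z\in\hypp$, define
\[F(z)=\sum_{\ell\in\calL}\max\{0,\ip{v_\ell}z\}.\]
A term is nonzero only if $\ell$ separates $z$ from $o$. By \eqref{eqn:sum}, the series converges uniformly on compact sets. So $F$ is continuous. It vanishes on $Q$, and $F(z)\ge\ip{u_i}z$ for all $z$ and $i$.

No element of $\calL$ meets $gQ^o$. Hence $F(z)=\ip{y_g}z$ for $z\in gQ$, where
\[y_g=\sum\{v_\ell:\ell\hbox{ separates }o\hbox{ from }gQ^o\}.\]

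\begin{lem}\label{lem:cocycle}
The formula $\rho(g)y=\chi(g)\,gy+y_g$ defines an action of $G$. The functions $F_y(z)=F(z)-\ip yz$ satisfy
\begin{equation}\label{eqn:equiv}
F_{\rho(g)y}(gz)=\chi(g)F_y(z).
\end{equation}
\end{lem}
\begin{proof}
Since $v_{g\ell}=\pm\chi(g)\,gv_\ell$, the difference
\[\max\{0,\ip{v_{g\ell}}{gz}\}-\chi(g)\max\{0,\ip{v_\ell}z\}\]
is a linear function of $z$. Summing over $\ell$, we see that $F(gz)-\chi(g)F(z)$ is the restriction of a linear function. Evaluating it on $Q$ gives
\[F(gz)=\chi(g)F(z)+\ip{y_g}{gz}.\]
This implies \eqref{eqn:equiv}. Taking $z\in hQ$ gives $y_{gh}=\chi(g)\,gy_h+y_g$, which says that $\rho(gh)=\rho(g)\rho(h)$.
\end{proof}

\begin{lem}\label{lem:converge}
The vectors $y_g$ with $gQ\cap Y_0\neq\emptyset$ form a bounded set. If $\gamma_n$ is the sequence of Theorem C {\rm (iii)} for the side $\ell_i$ and one of its endpoints, then $y_{\gamma_n}\to u_i$, and $\rho(\gamma_n)y\to u_i$ for every $y\in V$.
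\end{lem}
\begin{proof}
If $gQ$ meets $Y_0$, then the sides in the sum for $y_g$ meet a fixed ball about $o$. So the first assertion follows from \eqref{eqn:sum}.

The vector $y_{\gamma_n}$ is the sum of $v_\ell$ over the sides crossing the segment $[o,z_n]$. These segments converge to a segment in $Q$ which ends on $\ell_i$. For large $n$, the side $\ell_i$ crosses $[o,z_n]$, as $z_n\notin Q$. Any other fixed $\ell\in\calL$ is disjoint from the limit segment, and so from $[o,z_n]$ for large $n$. By \eqref{eqn:sum} and dominated convergence, $y_{\gamma_n}\to u_i$. The last assertion follows because $\chi(\gamma_n)\|\gamma_n\|\to0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:action}}

Put
\[\calK=\{y\in V:F_y\ge0\hbox{ on }\hypp\},\qquad\Omega_0=\calK^o.\]
The set $\calK$ is closed and convex, and it is $\rho(G)$-invariant by \eqref{eqn:equiv}. Since $F=0$ on $Q$, we have $F_y\ge0$ on $Q$ if and only if $y\in\calN$. In particular $\calK\subset\calN$.

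Let $y\in U$, and let $z\in\hypp-Q$ lie beyond the side $\ell_i$. Let $z_0$ be the point of $\ell_i$ nearest to $z$. Then $z=pz_0+qu_i$ with $p>1$ and $q>0$. Since $F_y(z_0)=-\ip y{z_0}\ge0$, we obtain
\begin{equation}\label{eqn:min}
F_y(z)\ge\ip{u_i-y}z=pF_y(z_0)+q\ip{u_i-y}{u_i}>F_y(z_0).
\end{equation}
Hence $F_y\ge0$ everywhere, and $U\subset\calK$. So $U^o\subset\Omega_0\subset\calN^o$, and $\Omega_0$ is a properly convex domain.

For the disjointness we use the minimum of $F_y$, which is the cosmological time of $y$; see \cite{BB}. If $y\in\Omega_0$, then $y-\eps o\in\calK$ for some $\eps>0$. This says that $F_y(z)\ge\eps\cosh d(o,z)$. So $F_y$ attains its minimum. If $y\in U^o$, then every minimum point is in $Q$, by \eqref{eqn:min}. If $y\in\rho(g)U^o$, then every minimum point is in $gQ$, by \eqref{eqn:equiv}. Note that $\rho(\tau)=\tau$ preserves $U^o$. Theorem C (i) completes the proof. \qed

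\section{Invariant domains and their limit sets}\label{sec:limit}

We prove Theorem \ref{thm:octagon}. Let $G_1$ and $\Omega$ be as there, and let $\Lambda$ be the limit set of $\rho(G_1)$ in $\partial\Omega$. There are only finitely many domains $\rho(k)^{-1}\Omega$, $k\in G$. Each is preserved by the image of a subgroup of finite index. We call them the {\em companions} of $\Omega$. Every sequence $g_n$ in $G$ has a subsequence in one coset $G_1k$. Along it, $\rho(g_n)$ maps the companion $\Omega'=\rho(k)^{-1}\Omega$ onto $\Omega$, and for $y\in\Omega'$ the points $\rho(g_n)y$ lie in one $\rho(G_1)$-orbit.

\subsection{The domain lies in the cone}

\begin{lem}\label{lem:incone}
We have $\Omega\subset\calN^o$, and $u_i\in\overline\Omega$ for all $i$.
\end{lem}
\begin{proof}
Lift $\rho$ to $V\oplus\bR$ by
\begin{equation}\label{eqn:lift}
\rho(g)(y,t)=(\chi(g)\,gy+ty_g,\,t).
\end{equation}
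Let $\hat\Omega$ be one of the two open convex cones over $\Omega$. Its closure contains no line. For this proof we may replace $G_1$ by a subgroup of index at most two, and so assume that $\rho(G_1)$ preserves $\hat\Omega$.

Fix a side $\ell_i$ and an endpoint $\xi$ of it. Let $\gamma_n$ be as in Theorem C (iii), and pass to a subsequence in one coset $G_1k$. Then $\rho(\gamma_nk^{-1})$ preserves $\hat\Omega$. By Lemma \ref{lem:converge}, these linear maps converge to $(y,t)\mapsto t(u_i,1)$. If $t$ took both signs on $\hat\Omega$, the closure of $\hat\Omega$ would contain a line. So $t$ does not vanish on the open set $\hat\Omega$. This shows that $\Omega\subset V$ and $u_i\in\overline\Omega$.

Put $\Omega'=\rho(k)^{-1}\Omega$. Apply Lemma \ref{lem:rankone} to $\gamma_n$, and let $\eta$ be the resulting null vector. Since $\Omega'$ is properly convex, the set of $v\in V$ for which $\ip\cdot v$ is bounded above on $\Omega'$ has nonempty interior. Choose such a $v$ with $\ip v\eta\neq0$, and let $a$ be an upper bound. For $y\in\Omega$, we have $\rho(\gamma_n)^{-1}y\in\Omega'$, and hence
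\[\ip{y-y_{\gamma_n}}{\gamma_nv}\le a\,\chi(\gamma_n).\]
Divide by $\|\gamma_n\|$ and let $n\to\infty$. As $\ip{u_i}\xi=0$, we get $\ip v\eta\ip y\xi\ge0$. So $\ip\cdot\xi$ has a constant sign on the open set $\Omega$. The sign is negative, because $\overline\Omega$ contains a point $u_j$ with $\ip{u_j}\xi<0$. This holds for each vertex $\xi$ of $Q$.
\end{proof}

\subsection{The octagon}

Fix a side $\ell_i$, an endpoint $\xi$ of it, and $\theta>0$. Let $\gamma_n,h_n$ be as in Theorem C, and put $y'_n=y_{h_n^{-1}\gamma_n}$. Since $y_{\gamma_n}=\rho(h_n)y'_n$, we have
\[\rho(h_n)y=y_{\gamma_n}+\chi(h_n)\,h_n(y-y'_n)\quad\hbox{for all }y\in V.\]
By Lemma \ref{lem:converge}, the vectors $y'_n$ lie for large $n$ in a bounded set which does not depend on $\theta$. We pass to a subsequence such that
\begin{itemize}
\item $y'_n$ converges to a vector $y'$,
\item $\chi(h_n)\|h_n\|$ converges to a number $c\in[\theta,b\theta]$,
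\item Lemma \ref{lem:rankone} holds for $h_n$, with a null vector $\eta$, and
\item all $h_n$ lie in one coset, with companion $\Omega'$.
\end{itemize}
Then $|\ip{y'}\eta|\le\beta$ for a constant $\beta$ independent of $\theta$. The points $\rho(h_n)y$ converge to $u_i+c\ip{y'-y}\eta\,\xi$. This limit is orthogonal to $\xi$, so it is not in $\Omega$ by Lemma \ref{lem:incone}. Therefore
\begin{equation}\label{eqn:limit}
u_i+c\,\ip{y'-y}\eta\,\xi\in\Lambda\quad\hbox{for all }y\in\Omega'.
\end{equation}
We use this first for large $\theta$ and then for small $\theta$.

There is an $\eps>0$ such that each companion contains a segment of the form $y+[0,\eps]\,o$. Since $\ip o\eta=-1$, it follows from \eqref{eqn:limit} that $u_i+t\xi\in\Lambda$ for all $t$ in some interval of length at least $\eps\theta$. These $t$ are nonnegative, because the points lie in $\calN$ and $\ip{u_i+t\xi}{\xi'}=t\ip\xi{\xi'}$ for the other endpoint $\xi'$ of $\ell_i$. Let $\theta\to\infty$. By convexity, $\overline\Omega$ contains the whole ray $u_i+\bR_{\ge0}\,\xi$.

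This holds for all eight rays. So the closed convex set $\overline\Omega\cap V$ contains $R+\cone(\xi_1,\dots,\xi_4)$. By Lemma \ref{lem:U} (c), the open set $U^o-\Delta$ lies in $\Omega$. In particular $ro\in\Omega$ for all $r>1$. The same argument applies to each companion of $\Omega$.

We may now put $y=ro$ in \eqref{eqn:limit}, for any $r>1$. This gives
\[u_i+c\,(r+\ip{y'}\eta)\,\xi\in\Lambda.\]
Hence $u_i+t\xi\in\Lambda$ for all $t>b\theta(1+\beta)$. Let $\theta\to0$. As $\Lambda$ is closed, it contains the closure of the ray. So $Z\subset\Lambda$, and Theorem \ref{thm:octagon} is proved. \qed

\part{The failure of Ahlfors finiteness}

\section{Outline of the proofs}

Theorems A and B are proved in the following steps.
\begin{description}
\item[Step 1] We consider any group which contains a subgroup of finite index of $\rho(G)$ and for which $U^o$ is wandering. Its limit set avoids $S$ and contains $Z$. This gives properties (1) and (2), and hence Theorem A. (See Subsection \ref{subsec:step1}.)
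\item[Step 2] We choose a torsion-free subgroup of $G$ with more than one orbit of quadrilaterals. We cut off the vertices of $\Omega_0$ belonging to a second orbit and reflect in the cutting planes. The set $U^o$ is still wandering, so Step 1 applies. (See Subsection \ref{subsec:step2}.)
\item[Step 3] The reflections do not preserve the plane at infinity. We deduce that the new group is Zariski dense, which gives Theorem B. (See Subsection \ref{subsec:step3}.)
\end{description}

\section{The proofs of Theorems A and B}

\subsection{The proof of Theorem A}\label{subsec:step1}

\begin{prop}\label{prop:criterion}
Let $\Gamma\subset\PGL(4,\bR)$ contain $\rho(G_1)$ for a subgroup $G_1$ of finite index in $G$. Suppose that $U^o$ is wandering for $\Gamma$, and that $\Gamma$ preserves a properly convex domain $\Omega_1\supset U^o$. Then $\Gamma$ is discrete and has properties {\rm (1)} and {\rm (2)} of Theorem A.
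\end{prop}
\begin{proof}
A group with a nonempty open wandering set is discrete.

(1) Let $\Omega$ be a $\Gamma$-invariant properly convex domain, with limit set $\Lambda$. By Theorem \ref{thm:octagon}, we have $U^o-\Delta\subset\Omega\subset\calN^o$ and $Z\subset\Lambda$. Put
\[W=S\cap\partial\Omega.\]
This set is nonempty, since it contains $2\xi_1$.

As $S\cap\Omega\subset U^o$, each orbit in $\Omega$ meets the open set $S$ at most once. Hence $S\cap\Lambda=\emptyset$. If $\gamma W$ meets $W$, then the open set $\gamma S\cap S$ meets $\Omega$. So $\gamma U^o$ meets $U^o$, and $\gamma=1$. Thus $W$ is wandering.

Next, $W\subset U$, and $W$ is disjoint from $U^o-\Delta$. So $W\subset\Delta\cup(S\cap\partial\calN)$. By Lemma \ref{lem:U} (a) and (b), the closure of the right-hand side lies in $S\cup Z$. Hence $\overline W\subset W\cup Z$, and $W$ is open and closed in $\partial\Omega-Z$.

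The simple closed curve $Z$ divides the sphere $\partial\Omega$ into two open disks. An open wandering set is not dense, so $W$ is exactly one of them. Since $Z\subset\Lambda$ and $W\cap\Lambda=\emptyset$, the disk $W$ is a component of $\partial\Omega-\Lambda$.

(2) All $\Gamma$-invariant properly convex domains lie in $\calN^o$ and contain $U^o-\Delta$. Over each of them, take the cone in $V\oplus\bR$ on which $t>0$. Any two of these cones meet. Lift $\gamma\in\Gamma$ to a linear map which preserves the cone over $\Omega_1$. It cannot send one of the other cones to its negative, so it preserves them all. Hence the convex hull of the union of all these domains is $\Gamma$-invariant. It lies in $\calN^o$, so it is the largest invariant properly convex domain. Call it $\Omega$.

Let $R^o$ be the interior of $R$ in its plane. Since $U^o\subset\Omega\subset\calN^o$, Lemma \ref{lem:U} (a) gives
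\[\Omega\cap\Delta=\Delta^o\cup R^o\subset U^o,\]
and $R^o$ is the whole intersection of $\Omega$ with the plane $\{\hgt=1\}$.

The limit set avoids $\Delta-R\subset S$. So it lies in the closure of $\{y\in\calN:\hgt(y)\ge1\}$, which is convex. Hence $C\cap\Delta^o=\emptyset$. On the other hand, $\Lambda\supset Z$, so $\convh(\Lambda)$ contains $R+\bR_{\ge0}\,\xi_1$. Thus $C$ agrees with the half-space $\{\hgt\ge1\}$ near each point of $R^o$.

It follows that $\Delta^o$ is open and closed in $\Omega-C$, and that $R^o$ is open and closed in the frontier of $C$ in $\Omega$. Both sets are connected, so they are components. They are wandering because they lie in $U^o$. Hence $R^o$ maps homeomorphically onto a boundary component of $C/\Gamma$. As $R^o$ is a plane section of $\Omega$, the Hilbert metric of $\Omega$ restricts to the Hilbert metric of $R^o$, which has infinite area.
\end{proof}

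By Selberg's lemma, $G$ has a torsion-free subgroup $G_1$ of finite index. It is a closed orientable surface group if $G$ is cocompact, and a free group of finite rank if $G$ is virtually free. Since $\tau\notin G_1$, Theorem \ref{thm:action} shows that $\rho$ is injective on $G_1$ and that $U^o$ is wandering for $\rho(G_1)$. Proposition \ref{prop:criterion}, with $\Gamma=\rho(G_1)$ and $\Omega_1=\Omega_0$, proves Theorem A. \qed

\subsection{Adding a reflection}\label{subsec:step2}

We use the usual ping-pong argument for linear reflection groups; compare Vinberg \cite{Vi}. We regard $\rho$ as a linear representation by \eqref{eqn:lift}. For $A\subset V$, we write $\hat A=\{(ty,t):y\in A,\ t>0\}$.

Define a cap and a linear reflection by
\[P=\{y\in\calN^o:\hgt(y)\le1/2\},\qquad r_0(y,t)=(y,\,4\hgt(y)-t).\]
Then $P\subset U^o$. If $y\in\calN^o$ and $\hgt(y)>1/2$, then $4\hgt(y)-1>2\hgt(y)$, and so $r_0(y,1)\in\hat P$. Hence
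\begin{equation}\label{eqn:pingpong}
r_0(\hat\Omega_0-\hat P)\subset\hat P.
\end{equation}

Choose the torsion-free subgroup $G_1$ to have finite index greater than two, and choose $k\in G-(G_1\cup G_1\tau)$. For $e\in G_1k$, put
\[P_e=\rho(e)P,\qquad r_e=\rho(e)\,r_0\,\rho(e)^{-1}.\]
Since $G_1$ is torsion-free, distinct elements of $G_1\cup G_1k$ have distinct images in $G/\gt$. By Theorem \ref{thm:action}, the sets $\rho(g)U^o$ for $g\in G_1$ and the caps $P_e$ for $e\in G_1k$ are pairwise disjoint subsets of $\Omega_0$.

Let $\Gamma'\subset{\rm GL}(4,\bR)$ be generated by $\rho(G_1)$ and $r_k$. It is a quotient of $G_1*\bZ/2$. We have $\rho(g)r_e\rho(g)^{-1}=r_{ge}$ for $g\in G_1$. So each nontrivial element of $G_1*\bZ/2$ acts as
\[\gamma=r_{e_1}\cdots r_{e_n}\,\rho(g),\]
where $g\in G_1$, consecutive $e_j$ are different, and either $n\ge1$ or $g\neq1$. If $n=0$, then $\gamma U^o=\rho(g)U^o$. If $n\ge1$, then repeated use of \eqref{eqn:pingpong} shows that $\gamma$ maps $\widehat{U^o}$ into $\hat P_{e_1}$. In both cases $\gamma U^o\cap U^o=\emptyset$, and $\gamma$ maps $\widehat{U^o}$ into $\hat\Omega_0$. We conclude the following.
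\begin{itemize}
\item $\Gamma'$ is isomorphic to $G_1*\bZ/2$ and injects into $\PGL(4,\bR)$.
\item $U^o$ is wandering for $\Gamma'$.
\item The convex hull of the $\Gamma'$-orbit of $\widehat{U^o}$ is an open invariant cone inside $\hat\Omega_0$. So $\Gamma'$ preserves a properly convex domain containing $U^o$.
\end{itemize}

Let $\Gamma$ be the subgroup of index two in $\Gamma'$ generated by $\rho(G_1)$ and $r_k\rho(G_1)r_k$. It is isomorphic to $G_1*G_1$. So it is a free group of finite rank or a free product of two closed surface groups, according to the choice of $G$. By Proposition \ref{prop:criterion}, it is discrete and has properties (1) and (2).

\subsection{The proof of Theorem B}\label{subsec:step3}

It remains to show that $\Gamma$ is Zariski dense. The Lie algebra of the Zariski closure of a group does not change when we pass to a subgroup of finite index.

Let $\mathfrak a$ be this Lie algebra for $\rho(G)$. It lies in the algebra
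\[\mathfrak s=(\bR\oplus\mathfrak{so}(2,1))\ltimes V\]
of infinitesimal similarities of $V$. We claim that $\mathfrak a=\mathfrak s$. The commutator subgroup of $G$ is a nonelementary Fuchsian group on which $\chi=1$, and $\chi$ has infinite image. Hence $\mathfrak a$ projects onto $\bR\oplus\mathfrak{so}(2,1)$. Since $V$ is irreducible under $\mathfrak{so}(2,1)$, the kernel $\mathfrak a\cap V$ is $0$ or $V$.

Suppose that the kernel is $0$. Then the center of $\mathfrak a$ is spanned by an infinitesimal dilation $y\mapsto y-y_*$. The group $\rho(G)$ normalizes $\mathfrak a$, so it fixes $y_*$. By Lemma \ref{lem:converge}, $y_*=u_i$ for every $i$, which is absurd. This proves the claim.

Now let $\mathfrak h\subset\mathfrak{gl}(V\oplus\bR)$ be the Lie algebra of the Zariski closure of $\Gamma'$. It contains $\mathfrak s$, and so contains the projection $(y,t)\mapsto(y,0)$. The adjoint action of this projection has the eigenspaces
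\[V,\qquad\mathfrak{gl}(V)\oplus\bR,\qquad V^*,\]
and $\mathfrak h$ is the sum of its intersections with them. By irreducibility, $\mathfrak h\cap V^*$ is $0$ or $V^*$.

Suppose that it is $0$. Then $\mathfrak h$ preserves the hyperplane $\{t=0\}$. This is the only hyperplane it preserves, as it contains the infinitesimal translations. The reflection $r_k$ normalizes $\mathfrak h$, so it preserves this hyperplane, and then so does $r_0$. But $r_0(o,0)=(o,4)$, a contradiction.

Hence $\mathfrak h$ contains $V$ and $V^*$, which generate $\mathfrak{sl}(4,\bR)$. So $\Gamma$ is Zariski dense in $\PGL(4,\bR)$, and Theorem B is proved. \qed

\end{document}
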